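\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{defn}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Lower semicontinuous line energies beyond entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a line energy for the planar eikonal equation can be lower
semicontinuous without being generated by entropies, so the sufficient
condition of Ignat and Merlet is not necessary. We also find a convexity
condition that is necessary for lower semicontinuity, and prove that it is
sufficient in an infinite dimensional class of costs, only one of which is
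generated by entropies.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the question of which energies can be carried by the line
defects of a planar pattern. We begin by recalling where the question comes
from and what is known about it.
\smallskip

Striped patterns, thin film blisters and planar ferromagnets are described on
large scales by a unit vector field $p=\nabla u$. (In a ferromagnet, the
magnetization is the divergence-free field obtained by rotating $p$ through a
right angle.) Boundary conditions usually force $p$ to jump across curves,
called \emph{walls}, and one assigns to the pattern a \emph{line energy}
\begin{equation}\label{eq:energy}
\mc{I}_f[p]=\int_{J_p} f(|p^+-p^-|)\,d\mc{H}^1 .
\end{equation}
Here $J_p$ is the union of the walls, and the \emph{cost} $f(t)$ is the energy
per unit length of a jump of size $t$. A variational limit of a finer model is
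always lower semicontinuous. For (\ref{eq:energy}) this is a real restriction
on $f$, because it forbids replacing a wall by a cheaper fine array of other
walls.

Aviles and Giga \cite{AG} proved lower semicontinuity for $f(t)=t^3$. Ambrosio,
De Lellis and Mantegazza \cite{ADM} showed that it fails for $t^s$ with $s>3$.
Bochard and Monteil \cite{BM} found the necessary condition
$\limsup_{t\to0}f(t)/t\leq 2\limsup_{t\to2}f(t)$, which excludes $s<1$.

The standard tool for positive results is an \emph{entropy}, a vector function
$\Phi(p)$ whose divergence vanishes wherever $p$ is smooth. This device goes
back to Jin and Kohn \cite{JK} and to \cite{AG}, and was developed by DeSimone,
Kohn, M\"uller and Otto \cite{DKMO}; see \cite{TWW} for recent work on the
structure of entropy productions. Alouges, Rivi\`ere and Serfaty \cite{ARS}
used it to prove that the cross-tie wall is optimal in their micromagnetic
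model. Ignat and Merlet \cite{IM} posed the problem of characterizing the costs
for which $\mc{I}_f$ is lower semicontinuous. They proved that every cost
\emph{generated by entropies} has this property, and that $t^2$ is such a cost
(see also the survey \cite{I}). Their work leaves open the converse: is every
lower semicontinuous line energy generated by entropies?
\medskip

We show that the answer is no. A counterexample is
$$
f(t)=\max\{t^3,\ t^2-\tfrac1{10}\}.
$$
An entropy only adds up the contributions of all the walls in a pattern.
However, if the pattern approximates a single straight wall, then the normal
component of $p$ has to change sign on almost all transverse lines, and the
points where it does so carry further information. To extract it we use an
entropy $\Phi$ on one side of a moving point and $-\Phi$ on the other side. The
use of different vector fields in different regions is the principle of the
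paired calibrations of Lawlor and Morgan \cite{LM}. The use of two entropies on
the two sides of a curve adapted to the solution appears in Leger's work on the
$L^2$ stability of shocks \cite{L}. Here the moving point is selected by a
maximization on each line, and no entropy inequality is assumed. A construction
that modulates the angle of a wall along its length shows that the resulting
bound is sharp for a large class of costs.

\section{Setup}\label{sec:setup}

Let $\Omega\subset\mathbb{R}^2$ be a bounded Lipschitz domain, and let
$$
\mc{A}(\Omega)=\{p\in BV(\Omega;\mathbb{R}^2):\ |p|=1 \text{ a.e.},\
\partial_xp_2=\partial_yp_1\}.
$$
The jump set $J_p$ has a unit normal $\nu$ and traces $p^\pm$, with $\nu$
pointing to the $+$ side, and $p^+-p^-$ is parallel to $\nu$. We write
$$
e(\beta)=(\sin\beta,\cos\beta),\qquad n(\alpha)=(\cos\alpha,-\sin\alpha).
$$
The two states at a wall are then $e(\alpha\pm\theta)$ and the normal is $\pm
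n(\alpha)$, for some $\alpha\in\mathbb{R}$ and some \emph{half-angle}
$\theta\in(0,\pi/2]$. The size of the jump is $t=2\sin\theta$.

A \emph{cost} is a continuous function $f:[0,2]\to[0,\infty)$ with $f(0)=0$. We
identify it with $\sigma(\theta)=f(2\sin\theta)$, $0\leq\theta\leq\pi$. The
energy $\mc{I}_f$ is \emph{lower semicontinuous} if
$\mc{I}_f[p]\leq\liminf\mc{I}_f[p_k]$ whenever $p_k,p\in\mc{A}(\Omega)$ and
$p_k\to p$ in $L^1$. Two functions will appear throughout:
$$
\Gamma(\theta)=\int_0^\theta\phi\sin\phi\,d\phi=\sin\theta-\theta\cos\theta,
\qquad
\sigma_*(\theta)=\int_0^\theta\min\{\phi,\tfrac\pi2-\phi\}\sin\phi\,d\phi .
$$
The first is defined on $[0,\pi]$. The second is defined on $[0,\pi/2]$ and
extended by $\sigma_*(\pi-\theta)=\sigma_*(\theta)$. Up to constant factors they
are the wall energies of \cite{RS} and \cite{ARS} respectively. To each cost we
associate the number
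$$
\kappa=\limsup_{\theta\to0}\frac{\sigma(\theta)}{\Gamma(\theta)}
=24\limsup_{t\to0}\frac{f(t)}{t^3}.
$$

An \emph{entropy} is a $2\pi$-periodic function
$\Phi:\mathbb{R}\to\mathbb{R}^2$ with
$\Phi'(\beta)=\frac12\lambda(\beta)e(\beta)$ for a continuous scalar function
$\lambda$. Every $\pi$-periodic $\lambda$ defines one. We write $\Phi(p)$ for
$\Phi(\beta)$ when $p=e(\beta)$. For $p\in\mc{A}(\Omega)$, the chain rule in
$BV$ gives (see \cite{IM})
\begin{equation}\label{eq:chain}
\nabla\cdot\Phi(p)=\big(\Phi(p^+)-\Phi(p^-)\big)\cdot\nu\;
\mc{H}^1\llcorner J_p .
\end{equation}
Since $e(\beta)\cdot n(\alpha)=\sin(\beta-\alpha)$, the density in
(\ref{eq:chain}) is, up to sign, the \emph{production}
\begin{equation}\label{eq:prod}
\Pi_\Phi(\alpha,\theta)=\frac12\int_0^\theta
\big(\lambda(\alpha+\phi)-\lambda(\alpha-\phi)\big)\sin\phi\,d\phi .
\end{equation}

\begin{defn}
An entropy is \emph{dominated} by a cost if
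$|\Pi_\Phi(\alpha,\theta)|\leq\sigma(\theta)$ for all $\alpha$ and all
$\theta\in(0,\pi/2]$. The cost is \emph{generated by entropies} if, for each
such $\theta$, $\sigma(\theta)$ is the supremum of $\Pi_\Phi(\alpha,\theta)$
over all $\alpha$ and all dominated entropies.
\end{defn}

The costs that \cite{IM} associates with sets of entropies are of this form.
Our results are the following.

\begin{theorem}\label{thm:main} {\em Entropies do not suffice}

Let $0<\tau\leq1/10$ and $f(t)=\max\{t^3,t^2-\tau\}$. Then $\mc{I}_f$ is lower
semicontinuous, and $f$ is not generated by entropies.
\end{theorem}

The proof is completed in sec.~\ref{sec:examples}, using the lower bound of
sec.~\ref{sec:lower}. It also shows that the ratio of $f$ to the best bound
available from entropies is unbounded as $\tau\to0$.

\begin{theorem}\label{thm:nec} {\em A necessary condition}

If $\mc{I}_f$ is lower semicontinuous and $\kappa<\infty$, then
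$\sigma+\kappa\Gamma$ is a convex function of $c=\cos\theta\in[-1,1]$.
\end{theorem}

This follows from a construction of test fields in sec.~\ref{sec:upper}. The
convex function equals $0$ at $c=1$ and $\pi\kappa$ at $c=-1$, so
$$
f(t)\leq\frac{\pi\kappa}2(1-\cos\theta)\leq\frac{\pi\kappa}8\,t^2
\qquad(\theta\leq\pi/2).
$$
Thus the quadratic growth in Theorem~\ref{thm:main} is of the largest possible
order. It also follows that no nonzero cost with $f(t)=o(t^3)$ gives a lower
semicontinuous energy.

\begin{theorem}\label{thm:iff} {\em An exact criterion}

Suppose that $\sigma\geq\sigma_*$, that $\sigma/\sigma_*\to1$ as $\theta\to0$,
and that $\sigma=\sigma_*$ on $[1/2,\pi/2]$.
\begin{enumerate}
\item The energy is lower semicontinuous if and only if $\sigma+\Gamma$ is
convex in $\cos\theta$.
\item The largest cost below $\sigma$ with a lower semicontinuous energy is
$(\sigma+\Gamma)^{**}-\Gamma$, where ${}^{**}$ denotes the convex envelope in
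$\cos\theta$.
\item The cost is generated by entropies if and only if $\sigma=\sigma_*$.
\end{enumerate}
\end{theorem}

We obtain this in sec.~\ref{sec:examples} by matching the two bounds. We do not
claim a characterization for arbitrary costs, and that problem remains open.

\section{Upper bound}\label{sec:upper}

To prove Theorem~\ref{thm:nec} we let the angle of a straight wall alternate
between two nearby values. The disturbance propagates away from the wall and is
absorbed by weak walls, whose total energy can be computed from an entropy
balance.

\subsection{The test fields}
Fix $K>\kappa$, and choose $\delta>0$ with $\sigma\leq K\Gamma$ on
$[0,\delta]$. Let $\theta_1,\theta_2\in(0,\pi)$ satisfy
$|\theta_1-\theta_2|\leq\delta$, and let $0<s<1$. For a function $F$ of the
angle, put $\langle F\rangle=sF(\theta_1)+(1-s)F(\theta_2)$. Define
$\bar\theta\in(0,\pi)$ by $\cos\bar\theta=\langle\cos\rangle$.

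Let $w_0(y)$ be $1$-periodic, equal to $\cos\theta_1$ on $(0,s)$ and to
$\cos\theta_2$ on $(s,1)$. Let $w$ be the entropy solution of
\begin{equation}\label{eq:claw}
\partial_xw-\partial_y\sqrt{1-w^2}=0\quad(x>0),\qquad w(0,\cdot)=w_0 .
\end{equation}
The flux is smooth and uniformly convex between $\cos\theta_1$ and
$\cos\theta_2$. We use the following classical facts
\cite[Chapters 6 and 11]{D}. The solution is periodic in $y$ and takes values
between these two numbers. It is locally $BV$ up to $x=0$, where its trace is
$w_0$. It satisfies the entropy inequality for every convex entropy, and it
converges uniformly to its mean $\cos\bar\theta$ as $x\to\infty$. Set
$$
p(x,y)=\Big(\sgn(x)\sqrt{1-w(|x|,y)^2},\ w(|x|,y)\Big).
$$
This unit field is locally $BV$ in $\mathbb{R}^2$. It is curl-free by
(\ref{eq:claw}), and because $p_2$ does not jump across $x=0$.

\subsection{Energy estimates}
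The wall on $x=0$ has energy $\langle\sigma\rangle$ per period. For $x>0$ write
$p=e(\beta)$ with $\beta=\arccos w$. On the range of $\beta$ we use the entropy
of Rivi\`ere and Serfaty \cite{RS},
$$
\Phi(\beta)=\tfrac12\big(\Gamma(\beta),\ \beta\sin\beta+\cos\beta\big),
\qquad\lambda(\beta)=\beta .
$$
By (\ref{eq:prod}), its production on a wall of half-angle $\theta$ is
$\Gamma(\theta)$. Its components form an entropy--flux pair for
(\ref{eq:claw}), and
\begin{equation}\label{eq:gamma}
\frac{d^2}{dw^2}\,\Gamma(\arccos w)=\frac1{\sqrt{1-w^2}}>0 .
\end{equation}
The entropy inequality therefore fixes the sign in (\ref{eq:chain}):
$$
\nabla\cdot\Phi(p)=-\Gamma(\theta)\,\mc{H}^1\llcorner J_p\qquad\text{in }\{x>0\}.
$$
We integrate over one period in $y$ and over $0<x<\infty$, and add the equal
contribution from $x<0$. This gives
$$
\int_{J_p\cap\{x\neq0,\ 0\leq y<1\}}\Gamma(\theta)\,d\mc{H}^1
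=\langle\Gamma\rangle-\Gamma(\bar\theta).
$$
All these walls have half-angle at most $\delta$. Hence the total energy $M$ per
period satisfies
\begin{equation}\label{eq:M}
M\leq\langle\sigma\rangle+K\big(\langle\Gamma\rangle-\Gamma(\bar\theta)\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Since $\partial\Omega$ has zero area, we may translate $\Omega$ so that the line
$x=0$ meets $\Omega$ in a set of length $\ell>0$ and $\partial\Omega$ in a set
of length zero. The fields $p_k(x,y)=p(kx,ky)$ converge in $L^1(\Omega)$ to
$e(\bar\theta\sgn x)$, which has energy $\ell\sigma(\bar\theta)$. Their energy
measures converge locally weakly$^*$ in $\mathbb{R}^2$ to
$M\mc{H}^1\llcorner\{x=0\}$, so $\mc{I}_f[p_k]\to\ell M$. Lower semicontinuity
and (\ref{eq:M}) yield
$$
(\sigma+K\Gamma)(\bar\theta)\leq\langle\sigma+K\Gamma\rangle .
$$
Thus $\sigma+K\Gamma$ is locally convex in $\cos\theta$ on $(-1,1)$. Being
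continuous, it is convex on $[-1,1]$. Now let $K\downarrow\kappa$.
\end{proof}

\section{Lower bound}\label{sec:lower}

We first reduce lower semicontinuity to an estimate for one straight wall. Let
$\mathbb{D}$ be the unit disc.

\begin{defn}
An angle $\theta_0\in(0,\pi/2]$ is \emph{stable} if
$\liminf\mc{I}_f[p_k]\geq2\sigma(\theta_0)$ for every sequence
$p_k\in\mc{A}(\mathbb{D})$ converging in $L^1(\mathbb{D})$ to
$p^0=e(\theta_0\sgn x)$.
\end{defn}

\begin{lemma}\label{lem:blowup}
If every angle is stable, then $\mc{I}_f$ is lower semicontinuous.
\end{lemma}

\begin{proof}
Let $p_k\to p$ in $L^1(\Omega)$, with all fields in $\mc{A}(\Omega)$. We may
assume that $\mc{I}_f[p_k]$ has a finite limit and that the energy measures
$\mu_k$ converge weakly$^*$ to a measure $\mu$ on $\Omega$. Fix $z\in J_p$, with
half-angle $\theta$, and radii $r_j\to0$. Choose $k_j$ so that
$$
\|(p_{k_j}-p)(z+r_j\,\cdot)\|_{L^1(\mathbb{D})}\leq1/j,\qquad
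\mu_{k_j}(\overline{B}_{r_j}(z))\leq\mu(\overline{B}_{r_j}(z))+r_j/j .
$$
The fields $p_{k_j}(z+r_j\,\cdot)$ converge to a straight wall. Rotations,
reflections and the map $p\mapsto-p$ preserve the constraint and the energy, and
they bring this wall to the form $e(\theta\sgn x)$. Stability gives
$\liminf\mu(\overline{B}_{r_j}(z))/2r_j\geq\sigma(\theta)$. By the density
theorem \cite[Theorem 2.56]{AFP}, $\mu\geq\sigma(\theta)\mc{H}^1\llcorner J_p$.
Since $\mu(\Omega)\leq\lim\mc{I}_f[p_k]$, the lemma follows.
\end{proof}

The usual entropy argument reads as follows.

\begin{observation}\label{obs:classical}
If a dominated entropy has $\Pi_\Phi(0,\theta_0)=\sigma(\theta_0)$, then
$\theta_0$ is stable. Indeed, $\mc{I}_f[p_k]$ bounds the mass of
$\nabla\cdot\Phi(p_k)$ by (\ref{eq:chain}), and mass is lower semicontinuous
under convergence of distributions.
\end{observation}

Call a wall \emph{crossing} if $p_1^+p_1^-\leq0$. The next lemma is the main
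step. Its hypothesis involves the \emph{sum} of the values of $\Phi$ on the two
sides of a wall.

\begin{lemma}\label{lem:slide}
Let $\Phi$ be a dominated entropy with $\Phi_1$ even, $\Phi_2$ odd, $\Phi_2>0$
on $(0,\pi)$, and $\Phi(0)=\Phi(\pi)=0$. Suppose that for some $\tau\geq0$,
\begin{equation}\label{eq:sum}
\big|\big(\Phi(p^+)+\Phi(p^-)\big)\cdot\nu\big|\leq\sigma(\theta)+\tau|\nu_1|
\quad\text{for every crossing wall.}
\end{equation}
If $\theta_0\in(0,\pi/2]$ and $p_k\in\mc{A}(\mathbb{D})$ converges in $L^1$ to
$p^0=e(\theta_0\sgn x)$, then
$$
\liminf\mc{I}_f[p_k]\geq2\big(2\Phi_1(\theta_0)-\tau\big).
$$
\end{lemma}

\begin{proof}
Fix a rectangle $R=(-r,r)\times(-h,h)$ with closure in $\mathbb{D}$. Take
$\zeta\in C_c^\infty(-r,r)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on
$[-r/2,r/2]$. Take a smooth, odd, nondecreasing function $\xi$ with $\xi=1$ on
$[1,\infty)$, and put $\xi_j(x)=\xi(jx)$ for integers $j\geq16/r$. For the
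moment fix $k$, write $p=p_k$, and set
$$
V=\Phi(p),\qquad V^0=\Phi(p^0),\qquad
\delta(y)=\int_{-r}^r|V(x,y)-V^0(x)|\,dx .
$$
Constants $C$ below do not depend on $j$ or $k$.
\smallskip

\emph{Step 1: slicing.}
By the slicing theory of $BV$ functions \cite[Section 3.11]{AFP}, for a.e.\ $y$
the function $p(\cdot,y)$ is in $BV(-r,r)$, its jump set is
$J^y=\{x:(x,y)\in J_p\cap R\}$, and $\nu_1\neq0$ at these points. Orienting
$\nu$ so that $\nu_1>0$, its right and left limits there are $p^\pm$. Put
$$
E(y)=\sum_{x\in J^y}\frac{\sigma(\theta)}{\nu_1}.
$$
Let $\omega$ be the projection onto the $y$-axis of the energy measure of
$J_p\cap R\cap\{\nu_1=0\}$. It is a singular measure, and the coarea formula
gives
\begin{equation}\label{eq:coarea}
\int_{-h}^hE\,dy+\omega((-h,h))\leq\mc{I}_f[p].
\end{equation}

For $|X|\leq r/4$ define
$$
G_j(X,y)=\int\zeta(x)\,\xi_j(x-X)\,V_2(x,y)\,dx .
$$
Test (\ref{eq:chain}) with $\zeta(x)\xi_j(x-X)$ times a function of $y$. Since
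$\Phi$ is dominated, we obtain the inequality of measures
\begin{equation}\label{eq:dG}
|\partial_yG_j(X,\cdot)-\Lambda_j(X,\cdot)\,dy|\leq\omega,
\end{equation}
where
\begin{equation}\label{eq:Lambda}
\begin{split}
\Lambda_j(X,y)={}&\sum_{x\in J^y}\zeta(x)\xi_j(x-X)
\frac{(V^+-V^-)\cdot\nu}{\nu_1}\\
&+\int\xi_j'(x-X)V_1\,dx+\int\zeta'(x)\sgn(x)V_1\,dx .
\end{split}
\end{equation}
We have $|\Lambda_j|\leq E+C$, and $\Lambda_j(\cdot,y)$ is Lipschitz with
constant $Cj(1+E(y))$.
\smallskip

\emph{Step 2: maximizing over $X$.}
Let $g_j(y)=\max_{|X|\leq r/4}G_j(X,y)$. By (\ref{eq:dG}), for $y'<y$ outside a
null set,
\begin{equation}\label{eq:incr}
\Big|G_j(X,y)-G_j(X,y')-\int_{y'}^y\Lambda_j(X,\eta)\,d\eta\Big|
\leq\omega([y',y]).
\end{equation}
One null set serves for all rational $X$, and then for all $X$ by continuity.
Hence $|g_j(y)-g_j(y')|\leq\int_{y'}^y(E+C)+\omega([y',y])$. So $g_j$ is in
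$BV$, and the singular part of its derivative is bounded by $\omega$. Write
$g_j'$ for the density of the absolutely continuous part.

Almost every $y$ is a Lebesgue point of $E$ and of $\Lambda_j(X,\cdot)$ for all
rational $X$. By the Lipschitz bound, it is then a Lebesgue point for all $X$.
Also, $\omega$ has derivative zero a.e. If $X_j$ maximizes $G_j(\cdot,y)$, then
$$
g_j(y)-g_j(y')\leq G_j(X_j,y)-G_j(X_j,y').
$$
Dividing by $y-y'$ and letting $y'\uparrow y$ in (\ref{eq:incr}), we get
\begin{equation}\label{eq:env}
g_j'(y)\leq\Lambda_j(X_j,y)\leq E(y)+C\qquad\text{for a.e.\ $y$ and all $j$.}
\end{equation}

\emph{Step 3: the estimate on one line.}
We claim that for a.e.\ $y$,
\begin{equation}\label{eq:line}
\limsup_{j\to\infty}g_j'(y)\leq E(y)+\tau-2\Phi_1(\theta_0)+C\delta(y).
\end{equation}
Let $q=\Phi_2(\theta_0)>0$. If $\delta(y)\geq qr/8$, the claim follows from
(\ref{eq:env}) by taking $C$ large. Assume then that $\delta(y)<qr/8$. Since
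$V_2^0=q\sgn x$,
$$
\Big|G_j(X,y)-q\Big(\int\zeta\,dx-2|X|\Big)\Big|
\leq\delta(y)+\frac{2q}j<\frac{qr}4 .
$$
Therefore $G_j(0,y)>G_j(\pm r/4,y)$. The maximizer $X_j$ is interior, and so
\begin{equation}\label{eq:crit}
\int\xi_j'(x-X_j)V_2(x,y)\,dx=0 .
\end{equation}

Pass to a subsequence that realizes the upper limit in (\ref{eq:line}), and
along which $X_j\to X$ and $\xi_j(X-X_j)\to\rho\in[-1,1]$. The supports of the
measures $\xi_j'(x-X_j)\,dx$ shrink to $X$. Their masses to the left and to the
right of $X$ tend to $1+\rho$ and $1-\rho$. If $V^\pm$ now denote the one-sided
limits at $X$, then
$$
\int\xi_j'(x-X_j)V\,dx\longrightarrow W=(1+\rho)V^-+(1-\rho)V^+,
$$
and $W_2=0$ by (\ref{eq:crit}). There are two cases.

If $X\notin J^y$, then $V^+=V^-$ has second component zero. The state at $X$ is
thus $e(0)$ or $e(\pi)$, so $W=0$. The middle term of (\ref{eq:Lambda}) tends to
$0\leq\tau$.

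If $X\in J^y$, then $W_2=0$ forces $V_2^+V_2^-\leq0$, so the wall at $X$ is
crossing. The middle term of (\ref{eq:Lambda}), together with the term $x=X$ of
the sum, tends to
$$
W_1+\rho\,\frac{(V^+-V^-)\cdot\nu}{\nu_1}
=\frac{\big(W+\rho(V^+-V^-)\big)\cdot\nu}{\nu_1}
=\frac{(V^++V^-)\cdot\nu}{\nu_1}\leq\frac{\sigma(\theta)}{\nu_1}+\tau .
$$
Here we used $W_2=0$ and then (\ref{eq:sum}).

In both cases, each remaining term of the sum is bounded by the corresponding
term of $E(y)$. Since $V_1^0\equiv\Phi_1(\theta_0)$, the last integral in
(\ref{eq:Lambda}) is at most $-2\Phi_1(\theta_0)+C\delta(y)$. This proves
(\ref{eq:line}).
\smallskip

\emph{Step 4: integration.}
Let $\chi\in C_c^1(-h,h)$ with $0\leq\chi\leq1$. The function $g_j$ differs by
at most $\delta(y)$ from the constant obtained by replacing $V$ with $V^0$.
Hence
$$
-\|\chi'\|_\infty\int\delta\,dy\leq-\int\chi'g_j\,dy
\leq\int\chi g_j'\,dy+\omega((-h,h)).
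$$
By (\ref{eq:env}) we may apply Fatou's lemma as $j\to\infty$. With
(\ref{eq:line}) and (\ref{eq:coarea}), this gives
$$
\mc{I}_f[p_k]\geq\big(2\Phi_1(\theta_0)-\tau\big)\int\chi\,dy
-(C+\|\chi'\|_\infty)\,\|\Phi(p_k)-\Phi(p^0)\|_{L^1(R)} .
$$
Let $k\to\infty$. Finally, choose $R$ and $\chi$ so that $\int\chi\,dy\to2$.
\end{proof}

We next construct entropies to which the lemma applies. For
$0<\gamma\leq\pi/2$, let
\begin{equation}\label{eq:tent}
\lambda(\beta)=\sin\gamma-\min\{\dist(\beta,\pi\mathbb{Z}),\gamma\},\qquad
\Phi(\beta)=\frac12\int_0^\beta\lambda(\phi)e(\phi)\,d\phi .
\end{equation}
We need three properties of this family.

\begin{observation}\label{obs:dom}
The function $\lambda$ is $1$-Lipschitz and $\pi$-periodic. Thus
$|\lambda(\alpha+\phi)-\lambda(\alpha-\phi)|\leq\min\{2\phi,\pi-2\phi\}$ for
$0\leq\phi\leq\pi/2$, and $\Phi$ is dominated by $\sigma_*$.
\end{observation}

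\begin{observation}\label{obs:phi1}
Integration gives
$$
2\Phi_1(\theta)=\begin{cases}
\sin\gamma\,(1-\cos\theta)-\Gamma(\theta)&0\leq\theta\leq\gamma,\\
(\gamma-\sin\gamma)\cos\theta&\gamma\leq\theta\leq\pi/2 .
\end{cases}
$$
In particular $\Phi_1(\pi/2)=0$. On $[0,\pi/2]$ we have
$\sin\gamma-\beta\leq\lambda(\beta)\leq(\sin\gamma-\beta)_+$ and
$\lambda\geq-1$. Integrating the first pair of bounds from $0$ and the last
bound from $\pi/2$, we find for $0\leq\theta\leq\pi/2$ that
\begin{equation}\label{eq:phi1}
\sin\gamma\,(1-\cos\theta)-\Gamma(\theta)\leq2\Phi_1(\theta)
\leq\min\{\tfrac16\sin^3\gamma,\ \cos\theta\}.
\end{equation}
For $\gamma\leq\theta\leq\pi/2$ we also have
\begin{equation}\label{eq:large}
2\Phi_1(\theta)\leq\cos\theta\int_0^\theta(1-\cos\phi)\,d\phi
\leq\int_0^\theta\cos\phi\sin^2\phi\,d\phi\leq\sigma_*(\theta).
\end{equation}
\end{observation}

\begin{observation}\label{obs:sign}
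Since $\lambda$ is even, $\Phi_1$ is even and $\Phi_2$ is odd. Since
$\lambda(\pi-\beta)=\lambda(\beta)$ and $\Phi_1(\pi/2)=0$, we have
$\Phi(\pi-\beta)=(-\Phi_1(\beta),\Phi_2(\beta))$. Hence $\Phi(\pi)=0$ and
$\Phi(\beta+\pi)=-\Phi(\beta)$. On $[0,\pi/2]$ the function $\Phi_2$ first
increases and then decreases, and
$$
2\Phi_2(\pi/2)=1-\cos\gamma+\sin\gamma-\gamma
=\int_0^\gamma(\sin\phi+\cos\phi-1)\,d\phi>0 .
$$
Therefore $\Phi_2>0$ on $(0,\pi)$.
\end{observation}

\begin{lemma}\label{lem:cross}
For the entropy (\ref{eq:tent}) and any crossing wall of half-angle $\theta$,
$$
\big|\big(\Phi(p^+)+\Phi(p^-)\big)\cdot\nu\big|\leq
\begin{cases}
\max\{\sigma_*(\theta),\ 2\Phi_1(\theta)|\nu_1|\}&\theta<\gamma,\\
\sigma_*(\theta)&\theta\geq\gamma .
\end{cases}
$$
\end{lemma}

\begin{proof}
The interval $[\alpha-\theta,\alpha+\theta]$ of a crossing wall contains a
multiple of $\pi$. By the symmetries in Observation~\ref{obs:sign}, we may
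assume $0\leq\alpha\leq\theta$. Then $|\nu_1|=\cos\alpha$, and we must bound
$|P(\alpha)|$, where
$$
P(\alpha)=\big(\Phi(\alpha+\theta)+\Phi(\alpha-\theta)\big)\cdot n(\alpha)
=\frac12\int_{-\theta}^\theta\tilde\lambda(\alpha+\phi)\sin\phi\,d\phi
$$
and $\tilde\lambda(\beta)=\lambda(\beta)\sgn\beta$. On $(-\pi/2,\pi)$ the
distributional derivative of $\tilde\lambda$ is
$$
2\sin\gamma\;\delta_0-\mathbf{1}_{(-\gamma,\gamma)}
+\mathbf{1}_{(\pi-\gamma,\pi)} .
$$
Put $c=\cos\theta\geq0$, $A=\cos(\gamma-\alpha)\geq0$ and
$B=\cos(\gamma+\alpha)$, so that $A-B=2\sin\gamma\sin\alpha$. On $[-\pi,\pi]$, a
primitive of $\mathbf{1}_{(-\theta,\theta)}(\phi)\sin\phi$ is $-(\cos\phi-c)_+$.
For $0<\alpha<\theta$ we obtain
\begin{align*}
2P'(\alpha)&=(B-A)+(A-c)_+-(B-c)_++(-B-c)_+\\
&=T(B)-T(A),
\end{align*}
where $T$ is truncation to the interval $[-c,c]$. Thus $P$ is nonincreasing.
Because $\Phi(0)=0$, its last value is $P(\theta)=\Pi_\Phi(\theta,\theta)$, and
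so
$$
-\sigma_*(\theta)\leq P(\alpha)\leq P(0)=2\Phi_1(\theta).
$$
If $\theta\geq\gamma$, we conclude by (\ref{eq:large}).

If $\theta<\gamma$, then $B\leq\cos\gamma<c$, and
$$
-2P'(\alpha)=\min\{A,c\}-\max\{B,-c\}=\min\{A-B,\ A+c,\ c-B,\ 2c\}.
$$
Each of the first three entries is at least $\sin\gamma\sin\alpha$, and the last
is at least $2c\sin\alpha$. By (\ref{eq:phi1}),
$2P(0)\leq\min\{\sin\gamma,2c\}$. Hence $P'(\alpha)\leq-P(0)\sin\alpha$, which
integrates to $P(\alpha)\leq P(0)\cos\alpha$.
\end{proof}

Lemmas~\ref{lem:slide} and \ref{lem:cross} combine to give a general criterion
for stability.

\begin{theorem}\label{thm:suff} {\em A sufficient condition}

Suppose that $\sigma\geq K\sigma_*$ for some $K>0$. If, for some $a\in(0,1]$,
the angle $\theta_0>0$ minimizes
$$
\sigma(\theta)+K\big(\Gamma(\theta)+a\cos\theta\big)
$$
over $[0,\pi/2]$, then $\theta_0$ is stable.
\end{theorem}

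\begin{proof}
Dividing $\sigma$ by $K$, we may take $K=1$. By hypothesis there is a number
$\tau$ such that
$$
a(1-\cos\theta)-\Gamma(\theta)\leq\sigma(\theta)+\tau\qquad
\text{on }[0,\pi/2],
$$
with equality at $\theta_0$. Setting $\theta=0$ shows that $\tau\geq0$. Take the
entropy (\ref{eq:tent}) with $\sin\gamma=a$. For $\theta<\gamma$,
Observation~\ref{obs:phi1} gives
$$
2\Phi_1(\theta)|\nu_1|\leq(\sigma(\theta)+\tau)|\nu_1|
\leq\sigma(\theta)+\tau|\nu_1| .
$$
So (\ref{eq:sum}) follows from Lemma~\ref{lem:cross}.
Observations~\ref{obs:dom} and \ref{obs:sign} supply the other hypotheses of
Lemma~\ref{lem:slide}. Finally, $2\Phi_1(\theta_0)-\tau\geq\sigma(\theta_0)$ by
(\ref{eq:phi1}).
\end{proof}

\section{Examples}\label{sec:examples}

In this section we apply the two bounds to specific costs. We first note that
the cost of weak walls limits what an entropy can produce on any wall.

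\begin{lemma}\label{lem:rigid}
If $\kappa<\infty$, every dominated entropy satisfies
$|\Pi_\Phi(\alpha,\theta)|\leq\kappa\Gamma(\theta)$. In particular, a cost
generated by entropies has $\sigma\leq\kappa\Gamma$ on $[0,\pi/2]$.
\end{lemma}

\begin{proof}
Mollifying $\lambda$ averages (\ref{eq:prod}) over $\alpha$, so it preserves
domination. For smooth $\lambda$ we have
$\Pi_\Phi(\alpha,\theta)/\Gamma(\theta)\to\lambda'(\alpha)$ as $\theta\to0$.
Hence every mollification of $\lambda$ is $\kappa$-Lipschitz, and so is
$\lambda$ itself. The claim follows from (\ref{eq:prod}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check that every $\theta_0$ is stable. Let $t_0=2\sin\theta_0$. The Jin--Kohn
entropy $\lambda(\beta)=12\sin2\beta$ has production $t^3\cos2\alpha$, so it is
dominated. If $f(t_0)=t_0^3$, Observation~\ref{obs:classical} applies.

Otherwise $f(t_0)=t_0^2-\tau>t_0^3$, so $t_0<1$ and $\theta_0<\pi/6$. Since
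$\sin2\phi\geq\frac4\pi\min\{\phi,\frac\pi2-\phi\}$ on $[0,\pi/2]$,
$$
\sigma(\theta)\geq8\sin^3\theta=12\int_0^\theta\sin2\phi\sin\phi\,d\phi
\geq K\sigma_*(\theta),\qquad K=\frac{48}\pi .
$$
The function $b(\theta)=\theta+\frac\pi6\cos\theta$ is increasing, so
$a=b(\theta_0)$ satisfies $0<a<\frac\pi6(1+\frac{\sqrt3}2)<1$. Moreover,
$$
\frac d{d\theta}\Big[4\sin^2\theta+K\big(\Gamma(\theta)+a\cos\theta\big)\Big]
=K\big(b(\theta)-a\big)\sin\theta ,
$$
so the bracket is minimal at $\theta_0$. As
$\sigma(\theta)\geq4\sin^2\theta-\tau$ with equality at $\theta_0$,
Theorem~\ref{thm:suff} shows that $\theta_0$ is stable. By
Lemma~\ref{lem:blowup}, $\mc{I}_f$ is lower semicontinuous.

On the other hand, $f(t)=t^3$ for $t\leq\sqrt\tau$, so $\kappa=24$. By
Lemma~\ref{lem:rigid}, a dominated entropy produces at most
$24\Gamma(\theta)\leq8\theta^3$. At $t=1/2$ we have $\theta<0.26$, and
$$
8\theta^3<0.141<0.15\leq f(1/2).
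$$
Thus $f$ is not generated by entropies. At $t=\sqrt{2\tau}$ the cost is at least
$\tau$, while entropies produce only $O(\tau^{3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Since $\sigma_*=\Gamma$ on $[0,\pi/4]$, we have $\kappa=1$. Let $\lambda_*$ be
the odd $\pi$-periodic function equal to $\min\{\beta,\frac\pi2-\beta\}$ on
$[0,\pi/2]$. As in Observation~\ref{obs:dom}, its entropy is dominated by
$\sigma_*$, and its production at $\alpha=0$ is exactly $\sigma_*(\theta)$
(cf.\ \cite{ARS}). So $\sigma_*$ is generated by entropies. Conversely, if
$\sigma$ is generated by entropies, Lemma~\ref{lem:rigid} gives
$\sigma\leq\Gamma=\sigma_*$ on $[0,1/2]$, and hence $\sigma=\sigma_*$. This
proves (3).

In (1), necessity is Theorem~\ref{thm:nec}. Suppose that $F=\sigma+\Gamma$ is
convex in $c=\cos\theta$. The angles $\theta_0\geq1/2$ are stable, by
Observation~\ref{obs:classical} applied to $\lambda_*$. For $0<\theta_0<1/2$,
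let $-a$ be the slope of a supporting line of $F$ at $\cos\theta_0$. Since $F$
is positive there and vanishes at $c=1$, we have $a>0$. For $1/2<\theta<\pi/4$
we have $F=2\Gamma$ and $dF/dc=-2\theta$, so convexity gives $a\leq1$.
Theorem~\ref{thm:suff} with $K=1$ shows that $\theta_0$ is stable, and
Lemma~\ref{lem:blowup} completes the proof of (1).

For (2), note that $\Gamma+\frac\pi2c$ is even in $c$. Therefore
$\bar\sigma=(\sigma+\Gamma)^{**}-\Gamma$ is continuous and even in $c$. The even
function $\sigma_*+\Gamma+\frac\pi2c$ has derivative $(\frac\pi2-2\theta)_+$ for
$c\geq0$, so it is convex. It follows that $\sigma_*\leq\bar\sigma\leq\sigma$.
Thus $\bar\sigma$ is a cost satisfying the hypotheses of the theorem, and by (1)
its energy is lower semicontinuous. Any other cost $\hat\sigma\leq\sigma$ with
this property has $\kappa\leq1$. Then $\hat\sigma+\Gamma$ is convex by
Theorem~\ref{thm:nec} and (\ref{eq:gamma}), and so $\hat\sigma\leq\bar\sigma$.
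\end{proof}

For instance, take any nonzero $\psi\geq0$ in $C_c^2(0,1/2)$. By
(\ref{eq:gamma}), the cost equal to $\sigma_*+\epsilon\psi$ on $[0,\pi/2]$
satisfies the convexity condition for small $\epsilon>0$. Each such cost has a
lower semicontinuous energy and is not generated by entropies.

\begin{remark}
Theorem~\ref{thm:nec} also rules out some natural costs. If $\kappa<\infty$ and
$f$ is differentiable at $t=2$, expanding $\sigma+\kappa\Gamma$ at $c=0$ gives
the necessary condition $f'(2)\leq\kappa/2$. The cubic cost satisfies it with
equality, and $t^3+\epsilon t^4$ violates it for every $\epsilon>0$. Likewise,
one-dimensional transition layers for
$$
\int_\Omega\epsilon|\nabla\nabla u|^2+\frac1\epsilon(1-|\nabla u|)^2
$$
have the cost
$$
\sigma=2\int_{-\sin\theta}^{\sin\theta}\big(1-\sqrt{c^2+v^2}\big)\,dv
=2\sin\theta-2c^2\log\frac{1+\sin\theta}{|c|}.
$$
Here $\kappa=4$, while $\sigma=2-2c^2\log(1/|c|)+O(c^2)$ near $c=0$. So
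$\sigma+4\Gamma$ is not convex, and this line energy cannot be the variational
limit as $\epsilon\to0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ARS} F. Alouges, T. Rivi\`ere, S. Serfaty, N\'eel and cross-tie wall
energies for planar micromagnetic configurations, ESAIM Control Optim. Calc.
Var. \textbf{8} (2002) 31--68.

\bibitem{ADM} L. Ambrosio, C. De Lellis, C. Mantegazza, Line energies for
gradient vector fields in the plane, Calc. Var. Partial Differential Equations
\textbf{9} (1999) 327--355.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara. Functions of Bounded Variation
and Free Discontinuity Problems, Oxford University Press, 2000.

\bibitem{AG} P. Aviles, Y. Giga, On lower semicontinuity of a defect energy
obtained by a singular limit of the Ginzburg--Landau type energy for gradient
fields, Proc. Roy. Soc. Edinburgh \textbf{129A} (1999) 1--17.

\bibitem{BM} P. Bochard, A. Monteil, A necessary condition for lower
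semicontinuity of line energies, arXiv:1503.01021.

\bibitem{D} C. M. Dafermos. Hyperbolic Conservation Laws in Continuum Physics,
4th edition, Springer, 2016.

\bibitem{DKMO} A. DeSimone, R. V. Kohn, S. M\"uller, F. Otto, A compactness
result in the gradient theory of phase transitions, Proc. Roy. Soc. Edinburgh
\textbf{131A} (2001) 833--844.

\bibitem{I} R. Ignat, Singularities of divergence-free vector fields with values
into $S^1$ or $S^2$. Applications to micromagnetics, Confluentes Math.
\textbf{4} (2012), no.~3.

\bibitem{IM} R. Ignat, B. Merlet, Entropy method for line-energies, Calc. Var.
Partial Differential Equations \textbf{44} (2012) 375--418.

\bibitem{JK} W. Jin, R. V. Kohn, Singular perturbation and the energy of folds,
J. Nonlinear Sci. \textbf{10} (2000) 355--390.

\bibitem{LM} G. Lawlor, F. Morgan, Paired calibrations applied to soap films,
immiscible fluids, and surfaces or networks minimizing other norms, Pacific J.
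Math. \textbf{166} (1994) 55--83.

\bibitem{L} N. Leger, $L^2$ stability estimates for shock solutions of scalar
conservation laws using the relative entropy method, Arch. Ration. Mech. Anal.
\textbf{199} (2011) 761--778.

\bibitem{RS} T. Rivi\`ere, S. Serfaty, Limiting domain wall energy for a problem
related to micromagnetics, Comm. Pure Appl. Math. \textbf{54} (2001) 294--338.

\bibitem{TWW} Z. Tan, Y. Wang, Y. Wu, Concentration of entropy productions for
the planar eikonal equation, arXiv:2612.40268.

\end{thebibliography}

\end{document}
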